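\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{CONSERVATION LAWS WITH NON--LOCAL CONSTRAINTS AND THE METHOD OF LINES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Andreianov, Donadello and Rosini on existence, uniqueness, stability and total variation bounds for a conservation law with a non--local point constraint on the flux. Solutions are obtained from a finite system of ordinary differential equations, and the variation is controlled by a single sign inequality. The proof needs no wave--front tracking, no operator splitting and no previous result on constrained problems. It also lowers the growth rate in the variation bound by a factor of five.
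\end{abstract}

\maketitle

\section{Introduction}

Point constraints on the flux of a scalar conservation law go back to Colombo and Goatin, Ref.~\cite{CG}. In Ref.~\cite{ADR}, Andreianov, Donadello and Rosini let the level of the constraint depend on the solution, so that the capacity of a door drops when a crowd gathers in front of it. Their model is
\begin{subequations}\label{eq:problem}
\begin{align}
 \partial_t\rho+\partial_x f(\rho)&=0 & (t,x)&\in\R_+\times\R,\label{eq:claw}\\
 f(\rho(t,0\pm))&\le q(t):=p\Big(\int_{\R_-}w(x)\,\rho(t,x)\dd x\Big) & t&\in\R_+,\label{eq:q}\\
 \rho(0,x)&=\rho_0(x) & x&\in\R.
\end{align}
\end{subequations}
Here $\rho\in[0,R]$ is the density, the door is at $x=0$, and $\R_+=[0,+\infty[$. The hypotheses are those of Ref.~\cite{ADR}:
\begin{enumerate}
\item[\textbf{(F)}] $f\colon[0,R]\to\R_+$ is Lipschitz, vanishes at $0$ and $R$, and satisfies $f'(r)(\bar\rho-r)>0$ a.e., for some $\bar\rho\in\left]0,R\right[$. We write $\bar f=f(\bar\rho)$.
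\item[\textbf{(W)}] $w\colon\R_-\to\R_+$ is bounded and non--decreasing, has integral $1$, and vanishes on $\left]-\infty,-\mathrm{i}_w\right]$ for some $\mathrm{i}_w>0$.
\item[\textbf{(P1)}] $p\colon[0,R]\to\left]0,\bar f\,\right]$ is Lipschitz and non--increasing.
\end{enumerate}

Set $\Phi(a,b)=\sign(a-b)(f(a)-f(b))$, with $\sign 0=0$. We work in
\[
 \mathcal X=C^0\big(\R_+;L^1_{\rm loc}(\R;[0,R])\big),
\]
where convergence means convergence in $L^1_{\rm loc}$, uniformly on bounded time intervals. It implies locally uniform convergence of the functions $q$ in~\eqref{eq:q}. All our entropy inequalities have the form
\begin{equation}\label{eq:entropy}
\begin{aligned}
 &\int_{\R_+}\!\int_\R\big[|\rho-k|\,\partial_t\phi+\Phi(\rho,k)\,\partial_x\phi\big]\dd x\dd t
 +\int_\R|\rho_0-k|\,\phi(0,x)\dd x\\
 &\qquad+\int_{\R_+}e(t)\,\phi(t,0)\dd t\ \ge\ 0
 \qquad\text{for all }\phi\in C_c^\infty(\R^2;\R_+).
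\end{aligned}
\end{equation}
Here $e$ is bounded, and $k=k(x)$ equals a constant $k_-\in[0,R]$ for $x<0$ and a constant $k_+\in[0,R]$ for $x\ge0$.

\begin{definition}[Ref.~\cite{ADR}]\label{def:sol}
A function $\rho\in\mathcal X$ is an \emph{entropy weak solution} of~\eqref{eq:problem} if, with $q$ given by~\eqref{eq:q},
\begin{enumerate}[(a)]
\item \eqref{eq:entropy} holds for every constant $k\in[0,R]$, with $e=2(1-q/\bar f\,)f(k)$;
\item the traces $\rho_\pm(t)=\rho(t,0\pm)$ satisfy $f(\rho_\pm)\le q$ a.e.
\end{enumerate}
\end{definition}

Condition (a) implies that $\rho$ is a Kru\v zkov solution in $\Omega=\{t>0,\ x\ne0\}$, that is, $\partial_t|\rho-k|+\partial_x\Phi(\rho,k)\le0$ as distributions on $\Omega$ for all constants $k\in[0,R]$. We use two classical facts about such solutions. Neither involves a constraint.
\begin{enumerate}
\item[\textbf{(K)}] Any two Kru\v zkov solutions in $\Omega$ satisfy $\partial_t|\rho-\tilde\rho|+\partial_x\Phi(\rho,\tilde\rho)\le0$ as distributions on $\Omega$. See Ref.~\cite{Kruzkov}, and Chapter~6 of Ref.~\cite{Bressan} for Lipschitz fluxes.
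\item[\textbf{(T)}] Since $f$ is continuous and is not constant on any interval, every Kru\v zkov solution in $\Omega$ has strong traces $\rho_\pm$: for all $T>0$,
\[
 \lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^T\!\!\int_0^\varepsilon|\rho(t,\pm x)-\rho_\pm(t)|\dd x\dd t=0 .
\]
See Ref.~\cite{Panov}. As in Ref.~\cite{ADR}, this is what gives (b) its meaning.
\end{enumerate}

The main result of Ref.~\cite{ADR}, Theorem~\ref{thm:main} below, has two parts. Part (i) is well--posedness for bounded data. Part (ii) bounds the variation of $\Psi(\rho)$ for data in $\mathcal D$, where
\[
 \Psi(r)=\sign(r-\bar\rho)\,(\bar f-f(r)),\qquad
 \mathcal D=\{\rho\in L^1(\R;[0,R]) : \Psi(\rho)\in BV(\R)\}.
\]
The map $\Psi$ is Temple's singular mapping, Ref.~\cite{Temple}. It is Lipschitz and strictly increasing.

The original proof takes stability from Ref.~\cite{AGS}. It gets existence by coupling the wave--front tracking of Ref.~\cite{CG} with operator splitting, and examines a dozen kinds of interactions and updates. A finite volume scheme for~\eqref{eq:problem} is studied in Ref.~\cite{ADRR16}; its convergence is deduced from the theory for prescribed $q$ in Ref.~\cite{AGS}, which uses entropy process solutions. Once that theory is granted, (i) also follows from a fixed point argument on $q$; see Ref.~\cite{ADRR18} for general constraint operators. These arguments do not give (ii). Bounds on $\tv(\rho)$ for Godunov's scheme are proved in Refs.~\cite{CS}, \cite{Sylla}, but they need $BV$ data and a further condition on $q$, such as staying away from $\bar f$. We know of no earlier proof of (ii) that avoids front tracking.

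We discretize in space only. Problem~\eqref{eq:problem}, including its non--local term, then becomes an ordinary differential equation with a Lipschitz right--hand side. The new point is to measure the jump at the door with the singular mapping of the \emph{truncated} flux $\min\{f,q\}$, and to add up only the downward jumps. The door then behaves like every other cell interface, and one sign inequality replaces the study of interactions, see Lemma~\ref{lem:key}. The resulting estimate gives compactness, consistency of the scheme, and both bounds in (ii).

The other ideas are known, and we prove what we need of them. The truncated numerical flux and the stability argument are from Ref.~\cite{AGS}. Two--valued $k$ are used in Refs.~\cite{AGS}, \cite{AKR}. The Gronwall and density arguments follow Ref.~\cite{ADR}, and the summation by parts in Lemma~\ref{lem:q} is as in Ref.~\cite{ADRR16}. Without a constraint, cell entropy inequalities and sign arguments for the variation are classical, Refs.~\cite{CM}, \cite{Osher}. One--sided sums of increments of a singular mapping appear in Refs.~\cite{AJV}, \cite{Towers}.

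Sec.~\ref{sec:Cauchy} states the theorem and reduces it to the construction carried out in Sec.~\ref{sec:lines}. Sec.~\ref{sec:example}, which is not needed for the proof, contains an example concerning the constant in (ii). Sec.~\ref{sec:concl} collects some final comments.

\section{The Cauchy problem with nonlocal constraint}\label{sec:Cauchy}

We first read off what the entropy inequalities say at the door. This also provides a substitute for (b) which passes to the limit:
\begin{enumerate}
\item[(b$'$)] \eqref{eq:entropy} holds for $(k_-,k_+)=(R,0)$, with $e=2q$.
\end{enumerate}
Below, $\theta_\varepsilon(x)=(1-|x|/\varepsilon)^+$. Lipschitz test functions are allowed, by approximation.

\begin{proposition}\label{prop:door}
Let $\rho\in\mathcal X$ satisfy {\rm(a)}. Then $\rho(0)=\rho_0$, and for a.e.~$t$:
\begin{enumerate}[\rm(1)]
\item $f(\rho_-)$ and $f(\rho_+)$ have a common value $g$;
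\item if $\rho_->\bar\rho>\rho_+$, then $g\ge q$;
\item if $\rho$ also satisfies {\rm(b$'$)}, then $g\le q$.
\end{enumerate}
In particular, {\rm(a)} and {\rm(b$'$)} imply that $\rho$ is an entropy weak solution.
\end{proposition}

\begin{proof}
The choices $k=0$ and $k=R$ show that $\rho$ is a weak solution of~\eqref{eq:claw} with datum $\rho_0$. Since $\rho\in\mathcal X$, this gives $\rho(0)=\rho_0$. Taking $\phi=\psi(t)\theta_\varepsilon(x)$ with $\psi\ge0$ and letting $\varepsilon\to0$, we see from \textbf{(T)} that~\eqref{eq:entropy} implies
\[
 \Phi(\rho_+,k_+)-\Phi(\rho_-,k_-)\le e\qquad\text{a.e.}
\]
For $k=0$ and $k=R$ this gives (1). For $k=\bar\rho$ and $\rho_->\bar\rho>\rho_+$ it reads $2(\bar f-g)\le2(\bar f-q)$. For $(k_-,k_+)=(R,0)$ it reads $2g\le2q$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \textbf{\upshape(F)}, \textbf{\upshape(W)}, \textbf{\upshape(P1)}, and set $M=\lip(f)$, $C=2\,\lip(p)\|w\|_{L^\infty}$.
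\begin{itemize}
\item[\rm(i)] Problem~\eqref{eq:problem} has exactly one entropy weak solution for each $\rho_0\in L^\infty(\R;[0,R])$. The solutions $\rho,\tilde\rho$ with data $\rho_0,\tilde\rho_0$ satisfy, for all $T>0$ and $L>\mathrm{i}_w$,
\begin{equation}\label{eq:stab}
 \|\rho(T)-\tilde\rho(T)\|_{L^1([-L,L])}\le e^{CT}\,\|\rho_0-\tilde\rho_0\|_{L^1([-L-MT,L+MT])}.
\end{equation}
\item[\rm(ii)] If $\rho_0\in\mathcal D$, then for every $t\ge0$ we have $\rho(t)\in\mathcal D$ and
\begin{equation}\label{eq:tv}
 \tv\big(\Psi(\rho(t))\big)\le C_t:=\tv\big(\Psi(\rho_0)\big)+4\bar f+C\bar f\,t .
\end{equation}
Moreover, for all $s,t\in[0,T]$,
\begin{equation}\label{eq:time}
 \|\Psi(\rho(t))-\Psi(\rho(s))\|_{L^1(\R)}\le|t-s|\,\lip(\Psi)\,C_T .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:constant}
In Theorem~1 of Ref.~\cite{ADR} the last term of $C_t$ is printed as $Ct$. In the proof of that bound (Corollary~1 there), the letter $C$ denotes a second constant, $10\,w(0-)\lip(p)\bar f$, which is $5C\bar f$ in our notation. Thus~\eqref{eq:tv} and~\eqref{eq:time} are stronger than the bounds proved there. If the printed $C$ is read as the constant of (i), the bound follows from~\eqref{eq:tv} when $\bar f\le1$, but it is false in general, see Sec.~\ref{sec:example}.
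\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are three steps.

\medskip\noindent\textbf{Uniqueness and stability.}
Let $\rho,\tilde\rho$ be entropy weak solutions, with constraint levels $q,\tilde q$ and fluxes $g,\tilde g$ at the door. We claim that, for a.e.~$t$,
\begin{equation}\label{eq:J}
 J:=\Phi(\rho_+,\tilde\rho_+)-\Phi(\rho_-,\tilde\rho_-)\le2|q-\tilde q| .
\end{equation}
We have $J=(\tilde g-g)\big[\sign(\rho_--\tilde\rho_-)-\sign(\rho_+-\tilde\rho_+)\big]$, so by symmetry we may assume $g<\tilde g$. The set $\{f>g\}$ is then an interval which contains $\bar\rho$ and $\tilde\rho_\pm$, but not $\rho_\pm$. Hence $\sign(\rho_\pm-\tilde\rho_\pm)=\sign(\rho_\pm-\bar\rho)\ne0$, and $J\le0$ unless $\rho_->\bar\rho>\rho_+$. In that case $J=2(\tilde g-g)\le2(\tilde q-q)$, by (b) and Proposition~\ref{prop:door}\,(2). This proves~\eqref{eq:J}.

Test \textbf{(K)} with $(1-\theta_\varepsilon)\phi$, where $\phi\ge0$ is smooth and compactly supported in $\{t>0\}$, and let $\varepsilon\to0$. By \textbf{(T)} and~\eqref{eq:J},
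\[
 \partial_t|\rho-\tilde\rho|+\partial_x\Phi(\rho,\tilde\rho)\le J\,\delta_{x=0}\le2|q-\tilde q|\,\delta_{x=0}
 \qquad\text{in }\{t>0\}.
\]
Let $y(t)$ be the integral of $|\rho(t)-\tilde\rho(t)|$ over $\{|x|\le L+M(T-t)\}$. For $t\le T$ this set contains the support of $w$. Since $|\Phi(a,b)|\le M|a-b|$ and $\rho,\tilde\rho\in\mathcal X$, integration over the corresponding trapezoid gives
\[
 y(t)\le y(0)+2\int_0^t|q-\tilde q|\dd s\le y(0)+C\int_0^t y\dd s,\qquad 0\le t\le T.
\]
Gronwall's inequality yields~\eqref{eq:stab}, and with it uniqueness.

\medskip\noindent\textbf{Existence in $\mathcal D$.}
For $\rho_0\in\mathcal D$, Proposition~\ref{prop:exist} below provides $\rho\in\mathcal X$ satisfying (a), (b$'$), \eqref{eq:tv} and~\eqref{eq:time}. By Proposition~\ref{prop:door} it is the entropy weak solution. Applying~\eqref{eq:stab} with the solution $\tilde\rho\equiv0$ and letting $L\to\infty$, we get $\rho(t)\in L^1(\R)$. This proves (ii).

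\medskip\noindent\textbf{Existence in $L^\infty$.}
Approximate $\rho_0$ in $L^1_{\rm loc}$ by compactly supported step functions with values in $[0,R]$. These belong to $\mathcal D$, and by~\eqref{eq:stab} their solutions form a Cauchy sequence in $\mathcal X$. The limit inherits (a) and (b$'$), so it is an entropy weak solution with datum $\rho_0$.
\end{proof}

\section{The method of lines}\label{sec:lines}

It remains to prove the following statement.

\begin{proposition}\label{prop:exist}
For every $\rho_0\in\mathcal D$ there is $\rho\in\mathcal X$ which satisfies {\rm(a)}, {\rm(b$'$)}, \eqref{eq:tv} and~\eqref{eq:time}.
\end{proposition}

\subsection{Truncation of the flux}

For $c\in[0,\bar f\,]$ let $f_c=\min\{f,c\}$. The Godunov flux and the singular mapping of $f_c$ are
\begin{align*}
 G_c(a,b)&=\min\big\{f(\min\{a,\bar\rho\}),\ f(\max\{b,\bar\rho\}),\ c\big\},\\
 \Psi_c(r)&=\sign(r-\bar\rho)\,(c-f(r))^+ .
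\end{align*}
The function $G_c(a,b)$ is Lipschitz in $(a,b,c)$, non--decreasing in $a$ and non--increasing in $b$. It equals $f_c(r)$ for some $r$ between $a$ and $b$: one can take $r=\bar\rho$ if $a\ge\bar\rho\ge b$, and $r\in\{a,b\}$ otherwise.

The function $\Psi_c$ is non--decreasing, and strictly increasing near any point where $f<c$. The number $|\Psi_c(a)-\Psi_c(b)|$ is the variation of $f_c$ between $a$ and $b$. Both $|f-f_c|$ and $|\Psi-\Psi_c|$ are at most $\bar f-c$. Hence, if we set
\[
 E_c(a,b)=|G_c(a,b)-f(a)|+|G_c(a,b)-f(b)|,
\]
then
\begin{equation}\label{eq:E}
 \max\big\{|\Psi(a)-\Psi(b)|,\ E_c(a,b)\big\}\le|\Psi_c(a)-\Psi_c(b)|+2(\bar f-c).
\end{equation}

\subsection{The algorithm}

Fix an integer $n>\mathrm{i}_w+1$ and let $h=1/n$. Divide $[-n,n[$ into the cells $K_j=[jh,(j+1)h[$, $-n^2\le j<n^2$. To avoid boundary terms we close this interval into a circle, so indices are taken modulo $2n^2$. Let $\rho^n(t)$ be the $2n$--periodic function equal to $u_j(t)$ on $K_j$, and let $q^n$ be associated with $\rho^n$ by~\eqref{eq:q}. The $u_j$ are defined by
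\begin{equation}\label{eq:ode}
 h\,\dot u_j=F_j-F_{j+1},\qquad F_j=G_{c_j}(u_{j-1},u_j),\qquad
 c_j=\begin{cases}q^n& j=0,\\ \bar f& j\ne0,\end{cases}
\end{equation}
and $u_j(0)=\rho_0(jh)$. Here we use the right--continuous representative of $\rho_0$, which exists because $\Psi(\rho_0)\in BV$ and $\Psi^{-1}$ is continuous.

The right--hand side of~\eqref{eq:ode} is Lipschitz on the cube $[0,R]^{2n^2}$. Extending it by projection onto the cube, we get a unique global solution. Since $G_c\ge0$ and $G_c(0,b)=G_c(a,R)=0$, we have $\dot u_j\ge0$ when $u_j\le0$, and $\dot u_j\le0$ when $u_j\ge R$. So the solution stays in the cube.

Write $z_j=\Psi(u_j)$. The functions $u_j$, $z_j$ and $q^n$ are Lipschitz in $t$. The datum $\rho_0$ is continuous outside a countable set, so $\rho^n(0)\to\rho_0$ in $L^1_{\rm loc}$. As $\rho_0\in L^1$, the function $\Psi(\rho_0)$ has the same limit $\Psi(0)$ at $\pm\infty$. Therefore the cyclic sum satisfies
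\begin{equation}\label{eq:init}
 \sum_j|z_{j-1}(0)-z_j(0)|\le\tv\big(\Psi(\rho_0)\big).
\end{equation}

\subsection{\textit{A priori} estimates}

\begin{lemma}\label{lem:q}
For a.e.~$t$ we have $2|\dot q^n|\le C\bar f$.
\end{lemma}

\begin{proof}
For $-n^2\le j<0$ let $w_j$ be the mean of $w$ on $K_j$. These numbers are non--decreasing in $j$, and the first is zero. By~\eqref{eq:ode} and summation by parts,
\[
 \frac{\mathrm d}{\mathrm dt}\int_{\R_-}w\,\rho^n\dd x
 =\sum_{-n^2<j<0}(w_j-w_{j-1})F_j-w_{-1}F_0 .
\]
This is a difference of two numbers in $[0,\|w\|_{L^\infty}\bar f\,]$, so $|\dot q^n|\le\lip(p)\|w\|_{L^\infty}\bar f$.
\end{proof}

We now measure the jump at each interface with the singular mapping of that interface, and keep only the downward jumps:
\[
 d_j=\Psi_{c_j}(u_{j-1})-\Psi_{c_j}(u_j),\qquad V=\sum_j d_j^{\,+}.
\]

\begin{lemma}\label{lem:key}
For a.e.~$t$ we have $\dot V\le2(\dot q^n)^+$.
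\end{lemma}

\begin{proof}
A Lipschitz function $y(t)$ satisfies $\frac{\mathrm d}{\mathrm dt}y^+=\one_{\{y>0\}}\dot y$ a.e. Since
$\Psi_c=(c-\bar f+\Psi)^+-(c-\bar f-\Psi)^+$, it follows that for all $i,j$ and a.e.~$t$
\[
 \frac{\mathrm d}{\mathrm dt}\Psi_{c_i}(u_j)=\one_{\{f(u_j)<c_i\}}\,\dot z_j+\sign\big(\Psi_{c_i}(u_j)\big)\,\dot c_i .
\]
Insert this in $\dot V=\sum_j\one_{\{d_j>0\}}\dot d_j$ and collect terms:
\[
 \dot V=\sum_j(\alpha_j-\beta_j)\,\dot z_j+\gamma\,\dot q^n ,
\]
where
\begin{gather*}
 \alpha_j=\one_{\{d_{j+1}>0,\ f(u_j)<c_{j+1}\}},\qquad
 \beta_j=\one_{\{d_j>0,\ f(u_j)<c_j\}},\\
 \gamma=\one_{\{d_0>0\}}\big[\sign\Psi_{q^n}(u_{-1})-\sign\Psi_{q^n}(u_0)\big]\in[0,2].
\end{gather*}
It suffices to show that each term of the sum is non--positive. For $r\in\{a,b\}$ we have
\begin{equation}\label{eq:sign}
 \begin{cases}
 G_c(a,b)\ge f(r)&\text{if }\Psi_c(a)>\Psi_c(b)\text{ and }f(r)<c,\\
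 G_c(a,b)\le f(r)&\text{otherwise.}
 \end{cases}
\end{equation}
Indeed, if $f(r)\ge c$ this follows from $G_c\le c$. If $f(r)<c$, then $f(r)=G_c(r,r)$, and $\Psi_c(a)>\Psi_c(b)$ is equivalent to $a>b$, so~\eqref{eq:sign} follows from the monotonicity of $G_c$.

Apply~\eqref{eq:sign} with $r=u_j$ at both ends of $K_j$. If $\alpha_j>\beta_j$, it gives $F_j\le f(u_j)\le F_{j+1}$. If $\alpha_j<\beta_j$, it gives the reverse inequalities. Hence $(\alpha_j-\beta_j)\,\dot u_j\le0$. Since $\Psi$ is increasing and Lipschitz, also $(\alpha_j-\beta_j)\,\dot z_j\le0$.
\end{proof}

\begin{corollary}\label{cor:bounds}
For all $t\ge0$,
\[
 \sum_j|z_{j-1}-z_j|\le C_t,\qquad
 h\sum_j|\dot u_j|\le\sum_jE_{c_j}(u_{j-1},u_j)\le C_t .
\]
\end{corollary}

\begin{proof}
Summing $h|\dot u_j|\le|F_j-f(u_j)|+|F_{j+1}-f(u_j)|$ gives the middle inequality. Next, $\sum_j(z_{j-1}-z_j)=0$, and $d_j=z_{j-1}-z_j$ for $j\ne0$. Hence $|\sum_jd_j|\le2(\bar f-q^n)$, and
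\[
 \sum_j|d_j|=2V-\sum_jd_j\le2V+2(\bar f-q^n).
\]
By~\eqref{eq:E}, both $\sum_j|z_{j-1}-z_j|$ and $\sum_jE_{c_j}(u_{j-1},u_j)$ are therefore at most
\begin{equation}\label{eq:ups}
 \Upsilon=2V+4(\bar f-q^n).
\end{equation}
Truncation does not increase variation, so $d_j^{\,+}\le(z_{j-1}-z_j)^+$. On a circle the downward jumps make up half of the variation, so~\eqref{eq:init} gives $2V(0)\le\tv(\Psi(\rho_0))$. Finally, by the two lemmas,
\[
 \frac{\mathrm d}{\mathrm dt}(2V-2q^n)\le4(\dot q^n)^+-2\dot q^n=2|\dot q^n|\le C\bar f .
\]
As $q^n\ge0$, we conclude that $\Upsilon(t)\le2V(0)+4\bar f+C\bar f\,t\le C_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

By Corollary~\ref{cor:bounds}, $\rho^n$ satisfies~\eqref{eq:tv} and~\eqref{eq:time} with $\R$ replaced by $\left]-n,n\right[$. The theorems of Helly and Arzel\`a--Ascoli apply to $\Psi(\rho^n)$, and $\Psi^{-1}$ is uniformly continuous. So a subsequence of $\rho^n$ converges in $\mathcal X$ to some $\rho$, and $q^n\to q$ locally uniformly. By lower semicontinuity, $\rho$ satisfies~\eqref{eq:tv} and~\eqref{eq:time}.

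We show that $\rho$ satisfies~\eqref{eq:entropy} for every pair $(k_-,k_+)$, with $e=E_q(k_-,k_+)$. This gives both (a) and (b$'$), because
\[
 E_q(k,k)=2(f(k)-q)^+\le2(1-q/\bar f\,)f(k),\qquad E_q(R,0)=2q .
\]
Fix $\phi\in C_c^\infty(\R^2;\R_+)$ and take $n$ so large that $\phi=0$ for $|x|\ge n-1$. Only indices with $|jh|\le n-1$ occur below. Put $k_j=k(jh)$, $\phi_j(t)=\phi(t,jh)$ and
\[
 H_j=G_{c_j}(k_{j-1},k_j),\qquad s_j=\sign(u_j-k_j),\qquad Q_j=s_j(F_j-H_j).
\]
If $s_j>s_{j+1}$, then $u_j\ge k_j$ and $u_{j+1}\le k_{j+1}$, so $F_{j+1}\ge H_{j+1}$. If $s_j<s_{j+1}$, these inequalities are reversed. Thus $s_j(F_{j+1}-H_{j+1})\ge Q_{j+1}$, and for a.e.~$t$
\[
 h\,\frac{\mathrm d}{\mathrm dt}|u_j-k_j|=s_j(F_j-F_{j+1})\le Q_j-Q_{j+1}+|H_j-H_{j+1}| .
\]
We have $H_j=f(k_j)$ for $j\ne0$. So the last term vanishes unless $j\in\{-1,0\}$, and its two remaining values add up to $E_{q^n}(k_-,k_+)$. Multiply by $\phi_j$, then sum and integrate by parts:
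\begin{align*}
 &\int_{\R_+}\sum_j\Big[h\,|u_j-k_j|\,\dot\phi_j+Q_j\,(\phi_j-\phi_{j-1})\Big]\dd t
 +\sum_jh\,|u_j(0)-k_j|\,\phi_j(0)\\
 &\qquad+\int_{\R_+}E_{q^n}(k_-,k_+)\max\{\phi_{-1},\phi_0\}\dd t\ \ge\ 0 .
\end{align*}
By Corollary~\ref{cor:bounds},
\[
 \sum_j|Q_j-\Phi(u_j,k_j)|\le\sum_j|F_j-f(u_j)|+|H_0-f(k_+)|\le C_t+\bar f .
\]
Since $\phi_j-\phi_{j-1}=O(h)$, replacing $Q_j$ by $\Phi(u_j,k_j)$ costs $O(h)$. Letting $n\to\infty$ along the subsequence gives~\eqref{eq:entropy}. This proves Proposition~\ref{prop:exist}, and with it Theorem~\ref{thm:main}.\qed

\section{An explicit example}\label{sec:example}

We show that $C\bar f\,t$ cannot be replaced by $Ct$ in~\eqref{eq:tv}, as claimed in Remark~\ref{rem:constant}. Take $R=2$ and $f(r)=\lambda\min\{r,2-r\}$ with $\lambda>0$, so that $\bar f=\lambda$ and $\Psi(r)=\lambda(r-1)$. Let $w=\one_{]-1,0]}$, and let $p(\xi)/\lambda$ be the projection of $\frac12-4\pi(\xi-\frac32)$ onto $[\frac14,\frac34]$. Then $C=8\pi\lambda$. Define
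\[
 4v(s)=\begin{cases}0&s<-1,\\ \sin4\pi s-\cos4\pi s&-1\le s<0,\\ \sin4\pi s&0\le s\le1,\end{cases}
\]
and, for $\tau=\lambda t\in[0,1]$,
\[
 \rho(t,x)=\begin{cases}\frac32+v(\tau+x)&-3+\tau/3<x<0,\\ \frac12-v(\tau-x)&0<x<\tau,\\ 0&\text{otherwise.}\end{cases}
\]
Since $|v|<\frac12$, away from the door $\rho$ consists of one admissible shock from $0$ to $\frac32$ and of profiles transported by the two affine branches of $f$. Moreover $\int_{\tau-1}^{\tau}v\dd s=v(\tau)/(4\pi)$, so
\[
 q(t)=\lambda\big(\tfrac12-v(\tau)\big)=f(\rho_\pm(t)),\qquad
 \Phi(\rho_+,k)-\Phi(\rho_-,k)=2(f(k)-q)^+ .
\]
Hence on $[0,1/\lambda]$ the function $\rho$ is the entropy weak solution with datum $\rho(0)\in\mathcal D$.

The variation of $\rho(1/\lambda)$ on $\{x<-1\}$ equals that of $\rho(0)$ on $\{x<0\}$. The remaining variation is $\frac54$ at $t=0$, and $\frac14+2+1+2+\frac12$ at $t=1/\lambda$. Thus $\tv(\Psi(\rho))$ grows by $\frac92\lambda$, whereas $4\bar f+C/\lambda=4\lambda+8\pi$. For $\lambda>16\pi$ the bound with $Ct$ fails at $t=1/\lambda$ and, by lower semicontinuity, at all nearby times.

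\section{Further discussion and conclusions}\label{sec:concl}

The functional $\Upsilon$ in~\eqref{eq:ups} explains how this proof relates to front tracking. If $u_{-1}\le u_0$, it equals the variation of $\Psi(\rho^n)$ on the circle plus $4(\bar f-q^n)$. If $u_{-1}>\bar\rho>u_0$ and $f(u_{-1})=f(u_0)=q^n$, it equals that variation alone. These are the two cases in the definition of the functional of Refs.~\cite{CG}, \cite{ADR}. So $\Upsilon$ is a Lipschitz extension of that functional to all pairs of states at the door. This is why it can simply be differentiated along~\eqref{eq:ode}, with no need to follow it through interactions.

The proof uses neither the monotonicity nor the strict positivity of $p$. Theorem~\ref{thm:main} therefore holds for every Lipschitz $p\colon[0,R]\to[0,\bar f\,]$, which includes doors that close completely.

\end{document}
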